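# Connectivity and cliques can be maintained without quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** DynProp is the class of queries that can be maintained under insertions and deletions by quantifier-free update formulas using only auxiliary relations. We prove that reachability in arbitrary undirected graphs is in DynProp. So is every existential first-order query, even one that uses connectivity as an atomic predicate. In particular, k-clique is in DynProp for every k, which refutes a conjecture of Zeume. We also show that 4-clique cannot be maintained by quantifier-free updates with binary auxiliary functions, which settles another of his problems. Directed reachability remains open.

## 1. Introduction

### Previous results

Patnaik and Immerman [PI] showed that undirected reachability and bipartiteness can be maintained by first-order update formulas, that is, in DynFO. Datta, Kulkarni, Mukherjee, Schwentick and Zeume [DKMSZ] proved the same for directed reachability.

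Lower bounds for DynFO seem out of reach, so much work has addressed its quantifier-free fragments: DynProp, with auxiliary relations only, and the strictly larger DynQF, which also has auxiliary functions. To my knowledge, the best previous results are the following.

* Hesse [H] placed reachability in deterministic graphs in DynProp, and undirected reachability in DynQF.
* Gelade, Marquardt and Schwentick [GMS] showed that the languages in DynProp are exactly the regular ones, so DynProp cannot count. They placed existential first-order properties in DynQF, with precomputation.
* Zeume and Schwentick [ZS] showed that directed reachability and 3-clique are not in binary DynProp.
* Zeume [Z] showed that, *under insertions only*, k-clique (k ≥ 3) is in DynProp with arity k−1. Arity k−2 does not suffice, even with unary auxiliary functions. He also gave an ∃x∀y sentence, over graphs with two constants, that is not in DynProp.
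* Vortmeier and Zeume [VZ] used this lower bound method to prove an arity hierarchy for DynProp on graphs.

Zeume [Z] left open whether some existential or universal query lies outside DynProp. His Goal 1 was to prove lower bounds of unrestricted arity for reachability and k-clique. He conjectured that "neither the 3-clique query nor the reachability query can be maintained in DynProp under deletions", with reachability understood in directed graphs. His Goal 3 was to find a query outside binary DynQF.

### New results

All upper bounds below allow both insertions and deletions.

**Theorem 1.** Reachability in undirected graphs is in DynProp. The program has arity 72 and needs no precomputation.

**Theorem 2.** Every query defined by an existential first-order formula with k ≥ 1 quantifiers and ℓ free variables is in DynProp with arity 2k+ℓ. For k ≥ 2, the k-clique query is in DynProp with arity 2k, without precomputation.

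Thus the conjecture on 3-clique is false, and the least arity for fully dynamic k-clique lies between k−1 and 2k.

Theorem 2 also completes the classification by quantifier prefix. DynProp is closed under negation, and every prefix with an alternation contains ∃∀ or ∀∃. By Zeume's ∃x∀y example, all queries with a given prefix (constants allowed) are in DynProp if and only if the prefix has no alternation.

The two constructions can be combined. Let Conn(x,y) say that x and y are connected in the undirected graph given by one designated binary input relation.

**Theorem 3.** Every Boolean combination of existential first-order formulas over the input relations and Conn defines a query in DynProp. Connectedness and bipartiteness of undirected graphs are in DynProp.

The last result achieves Goal 3 with a graph query. For inputs of higher arity, such lower bounds are already known for bounded-arity DynFO [DS].

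**Theorem 4.** For k ≥ 4, the k-clique query is not in binary DynQF, even under insertions only and with arbitrary initialization.

### Ideas and credit

The difficulty in Theorem 1 is the deletion of an edge of a spanning forest. A replacement edge may lie anywhere, but a quantifier-free formula sees only the deleted edge and the tuple being updated. The proof has two ingredients.

1. Auxiliary functions can be eliminated if their values are never fed back into auxiliary functions (Lemma 6). A program can therefore store replacement edges, provided it never looks anything up at their endpoints.
2. A forest has a family of vertex sets, each named by six vertices, with the following closure property. After cutting an edge and reconnecting the two sides at an *arbitrary* place, each new set is a union of old sets whose names use only its own name and the endpoints of the cut edge (Lemma 9).

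Euler tours of dynamic forests are standard [HK], as is searching for edges between intervals of a tour [DP]. Intervals alone lack the closure property, because reconnecting splits them at the replacement edge. We obtain it by also restricting the time at which a vertex became connected to the ends of the interval.

Theorem 2 is a multidimensional version of the interval splitting used for regular languages in [GMS]. Building an order during the run goes back to Etessami [E]. Theorem 4 adapts the parallel-query cell-probe argument of Pătraşcu and Thorup [PT]. The proofs of all four theorems are self-contained.

## 2. The model and two simulation lemmas

We use the definitions of [Z]. The input is a relational structure on a fixed finite domain D. A *change* inserts a tuple ā into an input relation or deletes it.

For each kind of change and each auxiliary relation R, a DynProp program has a quantifier-free formula φ_R(ā; x̄). Evaluated in the old state, this formula defines the new R. One auxiliary relation must always equal the query result. The *arity* of the program is the largest arity of an auxiliary relation. The initial auxiliary relations may depend arbitrarily on the initial input.

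Constants in a query can be treated as free variables and substituted afterwards, so we assume there are none. Any relation with a quantifier-free definition from maintained relations can itself be maintained, by substituting the update formulas into that definition.

A program works *without precomputation* if it starts from the empty input with auxiliary relations defined by quantifier-free formulas using only equality. Such a program also handles arbitrary initial inputs: the initialization inserts their tuples one at a time.

**Lemma 5 (removing the order).** Suppose a DynProp program maintains a query from the empty input when initialized by fixed quantifier-free formulas from a linear order on D, whichever order is used. Then the query can be maintained without precomputation, with the same arity r, provided r ≥ 1.

*Proof.* Keep in a unary relation the set A of elements that have occurred in changes. Call an order on D *compatible* if it begins with A, listed by first occurrence, reading each changed tuple from left to right.

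Run the given program on the changes so far, starting from a compatible order. By induction on the number of changes, the value of R(x̄) depends only on the restriction of the order to A and x̄. For each permutation σ of the argument positions, let R_σ(x̄) be this value when the entries outside A are ordered by first occurrence in x_σ(1), x_σ(2), …. The new program stores all the R_σ. Initially they are definable from equality.

To update R_σ(x̄) under a change ā, take an order that is compatible after the change and orders the remaining entries of x̄ according to σ. This order was also compatible before the change. It orders the entries of ā and x̄ outside the old A by first occurrence in ā, x_σ(1), x_σ(2), ….

Hence each auxiliary atom S(z̄) in φ_R equals S_τ(z̄), for a permutation τ determined by σ and the equalities among ā and x̄. A case distinction gives a quantifier-free update. For the query relation, every σ gives the correct answer. ∎

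A *pointer program* has, in addition to auxiliary relations, finitely many auxiliary functions into D, called *pointers*. For a list z̄ of variables, a *z̄-term* is either a variable from z̄ or a pointer applied to variables from z̄. Terms are never nested. The updates for a change ā must obey two rules.

* **(P1)** The new R(x̄) is defined by a quantifier-free formula in which every argument of an atom is a variable from x̄ or an ā-term.
* **(P2)** The new f(x̄) is selected from a finite list of (ā,x̄)-terms by quantifier-free conditions whose atoms have (ā,x̄)-terms as arguments.

Note that (P1) forbids applying a pointer to x̄.

**Lemma 6 (removing pointers).** Consider a pointer program whose relations, including the input relations and equality, have arity at most r, and whose pointers have arity at most m, where m ≥ 1. There is a DynProp program of arity at most rm that maintains the truth values of all atoms with terms as arguments. If the pointers are initially projections and the relations are initially quantifier-free definable from an order, then the new relations are initially so definable too.

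*Proof.* Regard the input relations and equality as relations updated according to (P1). Add the identity as a unary pointer. For each j-ary relation R and pointers f₁,…,f_j, store the relation

$$[R;f_1,\dots,f_j](\bar x_1,\dots,\bar x_j)\iff R(f_1(\bar x_1),\dots,f_j(\bar x_j)).$$

Every atom whose arguments are z̄-terms is then equivalent to an atom of the new program in the variables z̄.

To update the displayed relation, distinguish the cases in (P2). In each case, the new fᵢ(x̄ᵢ) is the old value of some term tᵢ, so the new truth value is φ_R(ā; t₁,…,t_j). By (P1), this substitution places no tᵢ inside a pointer. All atoms in this formula and in the case conditions can therefore be replaced by atoms of the new program. The claim about initialization is immediate. ∎

## 3. Existential queries: proof of Theorem 2

Store a linear order on D. A *block* is a singleton {u} or an open interval (u,v), where either end of an interval may be unbounded. There are five shapes of blocks, each with at most two parameters.

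Put the quantifier-free part of the formula in disjunctive normal form, and let m = k+ℓ. Consider every set γ of literals occurring in it, and every assignment of shapes to the variables that gives singletons to the free variables. For each such choice, maintain

$$W_\gamma(B_1,\dots,B_m)\iff \text{some tuple in }B_1\times\dots\times B_m\text{ satisfies all literals of }\gamma .$$

As a relation on the block parameters, W_γ has arity at most 2k+ℓ. The query is a disjunction of such relations, with the block D for each quantified variable.

Consider a change ā. Split each interval Bᵢ at the entries of ā that it contains, and leave the singleton blocks as they are. Every resulting piece is a singleton or an interval containing no entry of ā. The pieces have parameters among ā and the block parameters, and the order type of these elements determines the list of pieces.

For a choice of pieces P₁,…,P_m, let γ₁ consist of the literals of γ all of whose variables have pieces of singleton shape. Let γ₀ = γ∖γ₁.

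The new truth value of γ₁ is a quantifier-free condition on the parameters. Each literal of γ₀ has a variable whose value is not an entry of ā, so it does not refer to the changed tuple. Its truth value is therefore unchanged throughout P₁×…×P_m. Thus

$$W^{\rm new}_\gamma(B_1,\dots,B_m)\iff\bigvee_{P_1,\dots,P_m}\Big(\gamma_1\text{ holds after the change}\ \wedge\ W^{\rm old}_{\gamma_0}(P_1,\dots,P_m)\Big).$$

Together with the case distinction on the order type, this is a quantifier-free update.

For k-clique, take one disjunct for each orientation of the clique. Every variable then occurs in a positive edge literal. Keep only those relations W_γ in which every interval variable occurs in a positive edge literal of γ. Their updates use only relations of the same kind, since a literal with an interval variable stays in γ₀.

On the empty graph, such a relation is false if some block is an interval, and is definable from equality otherwise. Lemma 5 removes the precomputation. ∎

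## 4. Regions of a forest

This section is purely combinatorial. Fix a linear order on D, and let v⁺ be the cyclic successor of v. Let T be a forest with vertex set D. Its components, including isolated vertices, are called *trees*.

### Tours

A *dart* is any pair (u,v) ∈ D×D, whether or not it is an edge. Its *tail* is u. Write v̂ = (v,v). Define a permutation of the darts by

$$\pi_T(u,v)=\begin{cases}(v,u^+)&\text{if }\{u,v\}\in T,\\ (u,v^+)&\text{otherwise.}\end{cases}$$

Its cycles are the *tours*. For darts p and q on one tour, arc(p,q) is the set of darts strictly after p and strictly before the next occurrence of q. In particular, arc(p,p) is the whole tour except p. For darts on different tours, arc(p,q) is empty.

**Lemma 7.** The tours are the sets C×D, where C ranges over the trees. Let e = {a,b} ∈ T, p = (a,b) and q = (b,a). If the tours of T−e through p and q are written as the cyclic words αp and βq, then the tour of T through p and q is αpβq. All other tours of T and T−e agree.

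*Proof.* Use induction on the number of edges. The edgeless case is clear. The permutation π_T arises from π_{T−e} by exchanging the images of p and q. By induction these darts lie on different cycles, and the exchange merges the cycles as stated. ∎

We use two consequences.

* **(T1)** Deleting an edge preserves the cyclic order of darts that remain on a common tour.
* **(T2)** The darts whose tails lie on one side of a forest edge are consecutive on the tour. A vertex v lies on b's side of {a,b} if and only if v̂ ∈ arc((a,b),(b,a)).

### Stamps and regions

Give the edges of T distinct positive integers, called *stamps*. In the program, a stamp will be the time at which the edge last entered the forest.

Let d(u,v) be the largest stamp on the path from u to v. Set d(u,u) = 0, and set d(u,v) = ∞ if there is no path. Then d(u,w) ≤ max(d(u,v), d(v,w)), and consequently

$$d(u,v)<d(u,w)\ \Longrightarrow\ d(v,w)=d(u,w). \tag{1}$$

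Let d\*(x,z) = d(x,z) for z ≠ x, and let d\*(x,x) = ∞. For darts p and q with tails x and x′, and for vertices y and z, define

$$B(p,q,y,z)=\big\{v:\ \hat v\in\operatorname{arc}(p,q),\ \ \max(d(x,x'),d(x,y))<d(x,v)<d^*(x,z)\big\}.$$

The essential condition is d(x,x′) < d(x,v): the two ends of the arc are connected by edges older than the newest edge between x and v.

A *region* is either a singleton {x}, named by x, or a set B(p,q,y,z), named by the six vertices in p, q, y, z. It is an *X-region* if all vertices in its name belong to X. Throughout, x and x′ denote the tails of p and q.

### Cells

Let X ⊆ D be nonempty. For a vertex v ∉ X whose tree meets X, put

$$\delta(v)=\min_{u\in X}d(v,u),\qquad K(v)=\{u\in X: d(v,u)=\delta(v)\}.$$

For u ∈ K(v) and u′ ∈ X, we have

$$u'\in K(v)\Rightarrow d(u,u')<\delta(v),\qquad u'\notin K(v)\Rightarrow d(u,u')=d(v,u')>\delta(v). \tag{2}$$

The second implication follows from (1). For the first, the paths from v to u and to u′ both contain the unique edge with stamp δ(v). The path from u to u′ lies in their union and avoids that edge.

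Call the darts in K(v)×X the *markers* of v. They lie on the tour of v̂ and differ from v̂. Let A(v) be the arc between consecutive markers that contains v̂.

The *X-cells* are the singletons {u} with u ∈ X, and the classes of vertices v as above with the same pair (K(v), A(v)). They partition the union of the trees that meet X. Each cell lies in one tree.

**Lemma 8.**

* (a) Every X-cell is an X-region.
* (b) Every X-region is a union of X-cells.
* (c) If {a,b} ∈ T and a,b ∈ X, then no X-cell meets both sides of {a,b}.

*Proof.* All three statements are trivial for the singletons {u} with u ∈ X.

(a) Consider the cell with data (K,A). Write A = arc(p,q) with p,q ∈ K×X, so that x,x′ ∈ K. Choose y ∈ K maximizing d(x,y). Choose z ∈ X∖K minimizing d(x,z), or put z = x if K = X. We claim that the vertices w with K(w) = K are exactly those satisfying

$$d(x,y)<d(x,w)<d^*(x,z). \tag{3}$$

If K(w) = K, then (3) follows from (2). Conversely, assume (3). By (1), d(w,u) = d(w,x) for u ∈ K, and d(w,u) = d(x,u) > d(w,x) for u ∈ X∖K. Also 0 < d(w,x) < ∞. Hence w ∉ X and K(w) = K, which proves the claim.

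Since d(x,x′) ≤ d(x,y), the cell equals B(p,q,y,z).

(b) Let B = B(p,q,y,z) be an X-region. It lies in the tree of x, so the cells cover it. Let v ∈ B∖X, let w lie in the same cell as v, and put K = K(v) = K(w). We show that w ∈ B.

*Case x ∈ K.* Here d(x,v) = δ(v). By (2), the distance conditions for v say exactly that x′,y ∈ K and that either z = x or z ∉ K. Applying (2) to w shows that w satisfies the distance conditions too. Moreover, p and q are markers. So the arc A(v) = A(w), which meets arc(p,q), is contained in it.

*Case x ∉ K.* Take u ∈ K. By (2),

$$d(x,v)=d(x,u)=d(x,w)=:\theta,\qquad \delta(v),\delta(w)<\theta.$$

Thus w satisfies the distance conditions, and d(v,w) < θ. Since v ∈ B, we also have d(x,x′) < θ < ∞.

The edge with stamp θ therefore lies on the path from x to v, but not on the paths from x to x′ or from v to w. So it separates x and x′ from v and w. By (T2), the darts with tails on the side of v and w form a consecutive stretch containing neither p nor q. This stretch meets arc(p,q) in v̂, so it lies inside that arc. In particular ŵ ∈ arc(p,q).

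(c) Consider a cell with data (K,A) in the tree of a and b. If a,b ∈ K, then (a,b) and (b,a) are markers, and A determines the side by (T2).

Otherwise fix u ∈ K, and let v be in the cell. If the path from v to u used the edge {a,b}, then d(v,a) and d(v,b) would both be at most δ(v), giving a,b ∈ K. So the whole cell lies on the side of u. ∎

We can now prove the closure property. The endpoints of the added edge need not belong to X.

**Lemma 9.** Let a,b ∈ X. Obtain T′ from T by the following two steps, either of which may be omitted.

1. *Cut:* delete the forest edge {a,b}.
2. *Link:* if a and b now lie in different trees, add any edge between those trees, with a stamp larger than all others.

Then every X-region of T′, and every tree of T′ that meets X, is a union of X-cells of T.

*Proof.* Call a set *good* if it is a union of X-cells of T. Good sets are closed under union and intersection, and singleton X-regions are good. Let T⁻ be the forest after step 1. By Lemma 8(c), every tree of T⁻ that meets X is good. The same follows for T′, because the two linked trees contain a and b.

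Fix a name (p,q,y,z) over X. Let B⁻ and B′ be the regions it names in T⁻ and T′, and let C be the tree of x in T⁻.

The set B⁻ is empty unless x′,y ∈ C. In that case put z₀ = z if z ∈ C, and z₀ = x otherwise. The cut preserves distances within C, and by (T1) it preserves the cyclic order on C×D. Hence

$$B^-=C\cap B(p,q,y,z_0),$$

where the region on the right is taken in T. By Lemma 8(b), B⁻ is good.

If C is not one of two linked trees, then B′ = B⁻. Otherwise let C′ be the other linked tree, and let θ be the new stamp. In T′, the distance from x is less than θ on C, equal to θ on C′, and infinite elsewhere. So B′ ⊆ C∪C′, and B′ is empty unless x′,y ∈ C. Assume x′,y ∈ C.

On C, the link preserves distances and cyclic order. It may lower the bound d\*(x,z) from ∞ to θ, but this excludes no vertex of C. Hence B′∩C = B⁻.

All vertices of C′ have the same distance from x. By (T2), the darts in C′×D are consecutive in T′, and they include neither p nor q. Hence B′ contains all of C′ or none of it.

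Thus B′ is B⁻ or B⁻∪C′, and both sets are good. ∎

## 5. Undirected reachability: proof of Theorem 1

The graph G has the edge {u,v}, for u ≠ v, if E(u,v) or E(v,u) holds. A change to E that does not alter G can be recognized without quantifiers and is ignored. We construct a pointer program.

### The state

The program represents a stamped spanning forest T of G. It does not store the stamps themselves. Its relations are:

* F(u,v): the edge {u,v} belongs to T.
* Conn(u,v): the vertices u and v lie in the same tree. This is the query relation.
* Less(u,v,u′,v′): d(u,v) < d(u′,v′).
* Cyc(p,r,q): the darts p, r, q are distinct and lie on one tour in this cyclic order. This relation has arity 6.

A dart r lies in arc(p,q) if and only if either Cyc(p,r,q) holds, or p = q ≠ r and the tails of p and r are connected. Membership in a region is therefore a quantifier-free condition on the vertex and the name.

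Pad the names of singletons to length 6. For each of the four ordered pairs of kinds of regions, the program has two 12-ary pointers. Together they assign a pair of vertices w(P,Q) to any two named regions P and Q. The invariant is:

> **(W)** If G has an edge {u,v} with u ∈ P and v ∈ Q, then w(P,Q) is such a pair (u,v).

If there is no such edge, w(P,Q) is arbitrary. Different names for the same regions may have different witnesses.

### Cutting and linking

*Cutting {a,b}.* Put S(v) := Cyc((a,b), v̂, (b,a)). By (T2), the new relations are

$$\begin{aligned}
\mathrm{Conn}^-(u,v)&\iff \mathrm{Conn}(u,v)\wedge(S(u)\leftrightarrow S(v)),\\
\mathrm{Less}^-(u,v,u',v')&\iff \mathrm{Conn}^-(u,v)\wedge\big(\neg\mathrm{Conn}^-(u',v')\vee \mathrm{Less}(u,v,u',v')\big).
\end{aligned}$$

By (T1), Cyc⁻ is the restriction of Cyc to triples whose tails remain connected.

*Linking {c,c′} with a new largest stamp.* Put

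$$N(u,v):=(\mathrm{Conn}(u,c)\wedge \mathrm{Conn}(v,c'))\vee(\mathrm{Conn}(u,c')\wedge \mathrm{Conn}(v,c)).$$

Then Conn⁺ = Conn ∨ N, and

$$\mathrm{Less}^+(u,v,u',v')\iff \mathrm{Less}(u,v,u',v')\vee\big(N(u,v)\wedge\neg\mathrm{Conn}^+(u',v')\big).$$

By Lemma 7, the merged tour is αpβq, where p = (c,c′) and q = (c′,c). The relation Conn tells whether a dart lies in αp or in βq. Within αp, a dart r precedes r′ if and only if Cyc(p,r,r′) holds or r ≠ r′ = p. The same holds within βq, with q in place of p.

So the linear order of the word αpβq is quantifier-free definable, and Cyc⁺ on the merged tour is the cyclic order it induces. Elsewhere Cyc is unchanged.

Updating F is trivial in both operations. Thus both are quantifier-free in the endpoints of the edge and use no pointers.

### Candidates

Suppose the edge {a,b} is inserted or deleted, turning G into G′. Let z̄ be a list of variables that includes a and b, and let X be the set of their values. The *candidates over z̄* are:

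* the pairs (a,b) and (b,a);
* the old pairs w(P,Q), for all kinds of regions and all names formed from z̄.

This is a fixed finite list of pairs of z̄-terms. Say that a pair (u,v) *joins U to V* if u ∈ U, v ∈ V and {u,v} is an edge of G′.

**Lemma 10.** Let U and V be unions of X-cells of the old forest. If some pair joins U to V, then some candidate does.

*Proof.* Let (u,v) join U to V. If {u,v} = {a,b}, then (u,v) is a candidate. Otherwise {u,v} is also an edge of G. Let P ⊆ U and Q ⊆ V be the cells of u and v. They are X-regions by Lemma 8(a). By (W), the candidate w(P,Q) is an edge of G from P to Q.

If this edge were {a,b}, then P and Q would be the singleton cells of a and b, forcing {u,v} = {a,b}. So it is another edge, and it survives in G′. ∎

### The update

**Step 1: the forest.**

* If {a,b} is inserted and a and b were disconnected, link {a,b}.
* If a forest edge {a,b} is deleted, cut it. Let U and V be the resulting trees of a and b. Link the first candidate over (a,b) that joins U to V, if there is one.
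* Otherwise leave the forest unchanged.

In the second case, U and V are unions of old {a,b}-cells by Lemma 8(c). By Lemma 10, a replacement edge is found whenever one exists. So the new forest T′ is a spanning forest of G′.

The new relations are obtained by composing the cut and link formulas, with a finite case distinction over the candidates. Pointers are applied only to a and b. Thus (P1) holds.

**Step 2: the witnesses.** Let x̄ consist of two names, and let P′ and Q′ be the regions they name in T′. Set the new w(P′,Q′) to the first candidate over (a,b,x̄) that joins P′ to Q′. If there is none, set it to (a,b).

Let X consist of a, b and the entries of x̄. By Lemma 9, P′ and Q′ are unions of old X-cells. By Lemma 10, the invariant (W) is restored.

To test a candidate, substitute the formulas of Step 1 into the definition of region membership, and then substitute the candidate's terms for the vertices being tested. Since Step 1 obeys (P1), no pointers become nested. Thus (P2) holds.

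### Initialization

For the edgeless graph, F is empty, Conn is equality, and Less(u,v,u′,v′) is u = v ∧ u′ ≠ v′. The relation Cyc holds for three darts with a common tail whose second entries are distinct and cyclically ordered in D. The invariant (W) is vacuous, so all pointers may be projections.

These definitions are quantifier-free in the order, and the program is correct for every order. Lemma 6 gives a DynProp program of arity 6·12 = 72. Lemma 5 removes the order. ∎

## 6. Connectivity atoms: proof of Theorem 3

It suffices to treat one existential formula. We extend the pointer program of Section 5.

**More regions.** Maintain a linear order on the trees, stored as a binary relation on vertices. After a change to G at {a,b}, place the new tree of a first and the new tree of b next, if it is different. Keep the order of all other trees. This update obeys (P1).

Add *interval regions*: the union of the trees strictly between the trees of two named vertices, where either end may be unbounded. Pad these names to length 6 as well. Add to the X-cells the *gaps*, which are the unions of maximal nonempty runs of consecutive trees that do not meet X. Every gap is an X-region, and the X-cells now partition D.

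Suppose X contains the entries of the changed tuple. Then every new X-region is still a union of old X-cells. For the earlier kinds of regions this is Lemma 9, or Lemma 8(b) if G is unchanged.

For an interval region, note that the trees of an old gap are unchanged, remain consecutive, and avoid X. So the gap is contained in the region or disjoint from it. Every other new tree meets X and is a union of old cells.

**More witnesses.** Put the quantifier-free part of the formula in disjunctive normal form, and let m be the total number of variables. For every set γ of its literals and all named regions B₁,…,B_m, use m pointers to store a tuple w_γ(B₁,…,B_m). The invariant is that this tuple lies in B₁×…×B_m and satisfies γ whenever some tuple does. The initialization chooses such tuples.

After a change, let X consist of the entries of the changed tuple and of the m names. The candidates are all old tuples w_{γ₀}(P₁,…,P_m), where γ₀ ⊆ γ and the Pᵢ are X-regions. Select the first candidate that lies in the new product and satisfies γ after the change, or keep the old value if there is none. As in Step 2 above, this obeys (P2).

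For correctness, suppose v̄ lies in the new product and satisfies γ after the change. Let Pᵢ be the old cell of vᵢ, and put Π = P₁×…×P_m. Then Π is contained in the new product. On Π, each literal is either *unchanged* by the change or *constant* after it:

* An input or equality literal is constant if all its variables range over singletons from X. Otherwise it is unchanged.
* A Conn literal is unchanged if one of its variables ranges over a gap. Otherwise each of its cells lies in a single new tree, by Lemma 8(c), so the literal is constant.

Let γ₀ be the set of literals of γ that are unchanged on Π. Then v̄ satisfied γ₀ before the change. Hence the old w_{γ₀}(P₁,…,P_m) lies in Π and satisfies γ₀, both before and after the change. It also satisfies the other literals of γ, because they are constant on Π and true at v̄. So a suitable candidate exists.

To answer the query, use the region D for each quantified variable and singletons for the free variables. For each disjunct γ, test whether the stored tuple lies in this product and satisfies γ. By Lemma 6, the result can be maintained in DynProp.

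**Connectedness and bipartiteness.** Connectedness is ¬∃x∃y ¬Conn(x,y).

For bipartiteness, use the double cover of G on D×{0,1}. It has edges {(u,0),(v,1)} and {(u,1),(v,0)} for each edge {u,v} of G. Let a fixed relation Twin pair (v,0) with (v,1). Then G is bipartite if and only if the cover satisfies

$$\neg\exists x\exists y\,(\mathrm{Twin}(x,y)\wedge\mathrm{Conn}(x,y)).$$

An r-ary relation on the cover is stored as 2ʳ relations on D. A change to G at {a,b} causes two changes within {a,b}×{0,1}, and the two quantifier-free updates compose. ∎

## 7. Binary auxiliary functions: proof of Theorem 4

A binary DynQF program has auxiliary relations and functions of arity at most 2. Its updates are quantifier-free formulas and terms, with arbitrary nesting and if-then-else. Suppose such a program maintains k-clique under insertions, where k ≥ 4.

On a domain of size n ≥ 2, the state, including the input, is an array of at most cn² entries for some constant c. Each entry has at most n possible values. Evaluating an update formula or term reads a bounded number of entries, adaptively.

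Hence there is a constant t ≥ 1 such that the answer after three insertions can be computed by adaptively reading at most t entries of the initial state. For a fixed domain, the reading procedure depends only on the three inserted edges.

**The graphs.** Let m be large, L = 4t and p = (2m)^L. For each M: [p]×[p]×[m] → {0,1}, define a graph G_M with the following vertices:

* xᵢ and yᵢ, for i ∈ [p];
* z_σ, for each sequence σ ∈ ([m]×{0,1})^L;
* w_{i,h,ε}, for i ∈ [p], h ∈ [m] and ε ∈ {0,1};
* k−4 further vertices, each adjacent to all other vertices.

The vertex w_{i,h,ε} is also adjacent to xᵢ, to each y_j with M(i,j,h) ≠ ε, and to each z_σ such that (h,ε) occurs in σ. There are no other edges. For large m, the number of vertices satisfies n ≤ 5pm.

The *test* (i,j,σ) starts from the initial state for G_M and inserts the three edges of the triangle xᵢ y_j z_σ. The w-vertices are pairwise nonadjacent, and the inserted edges are the only ones among the x-, y- and z-vertices. So a k-clique exists exactly when some w-vertex is adjacent to the whole triangle. Therefore

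$$\text{the test answers “no”}\iff M(i,j,h)=\varepsilon\ \text{ for every }(h,\varepsilon)\text{ in }\sigma. \tag{4}$$

**Many tests read the same entries.** Fix M. A *selection* chooses, for each (i,j) ∈ [p]², a sequence of L positions from [m]. Pairing each chosen position h with M(i,j,h) gives p² tests, all answered "no". Together they read at most tp² entries.

The array has at most 25cm²p² entries. For large m, the number of sets of at most tp² entries is therefore at most

$$N=(c_1m^2)^{tp^2},\qquad c_1=25ec.$$

There are m^{Lp²} selections. So some set P of at most tp² entries is the set read by at least m^{Lp²}/N of them.

Let U_{ij} ⊆ [m] be the set of positions that these selections use for (i,j). Then

$$\prod_{i,j}|U_{ij}|^L\ge m^{Lp^2}/N.$$

By the inequality of arithmetic and geometric means, and since L = 4t,

$$\sum_{i,j}|U_{ij}|\ \ge\ p^2\,m\,N^{-1/(Lp^2)}\ =\ p^2c_1^{-1/4}\sqrt m. \tag{5}$$

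**Counting.** Assign to each M one such set P together with the contents of its entries. At most N·n^{tp²} different values are assigned.

If M′ receives the same value as M, then all tests from the selections above run identically on the two initial states. By (4), M′(i,j,h) = M(i,j,h) whenever h ∈ U_{ij}. By (5), each value is therefore assigned to at most a fraction $2^{-p^2c_1^{-1/4}\sqrt m}$ of all functions M. It follows that

$$c_1^{-1/4}\sqrt m\ \le\ t\log_2(c_1m^2n).$$

Since n ≤ 5m(2m)^{4t}, the right side is O(log m). This is a contradiction for large m. ∎

## 8. What remains open

The other half of Zeume's conjecture, that *directed* reachability is not in DynProp, is not settled here. Our results restrict how it could be proved. By Theorem 1, a proof must use the directions of edges. By Theorem 2, it must use paths whose length grows with the arity of the program, since paths of any fixed length are existentially definable. In particular, graphs with a fixed number of layers, as used for the binary lower bound in [ZS], cannot give a lower bound for all arities.
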